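\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Computing distinguished bases of isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm for a Coxeter--Dynkin diagram, and hence for the Seifert form and the integral monodromy, of an arbitrary isolated hypersurface singularity.
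Its expected number of arithmetic operations is polynomial in the Milnor number $\mu$ and the input length, uniformly in the dimension.
It rests on a theorem that intersection numbers of vanishing cycles along parallel rays have $\mu^{O(1)}$ digits.

\medskip\noindent
\emph{Key words:} vanishing cycle, distinguished basis, Seifert form, integral monodromy, polar curve, Hodge norm

\noindent
\emph{MSC:} 32S40, 32S55, 14Q20, 14D07
\end{abstract}

\section*{Introduction}

Let $f:(\C^n,0)\to(\C,0)$ be a polynomial function germ with an isolated critical point and Milnor number $\mu$.
The reduced homology of its Milnor fibre is a lattice of rank $\mu$.
A morsification of $f$ and a system of paths to the critical values define a distinguished basis of vanishing cycles of this lattice.
The intersection matrix of such a basis is recorded by a Coxeter--Dynkin diagram.
It determines the Seifert form and the integral monodromy and thus, for $n\ge4$, the isotopy class of the link \cite{Dur74}.

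Over $\C$, the monodromy can be computed from the Gauss--Manin connection by the algorithms of E.~Brieskorn \cite{Bri70} and M.~Schulze \cite{Sch01}.
These do not give the lattice.
Over $\Z$, the methods surveyed in \cite[\S4]{Ebe19} treat particular classes, such as plane curves \cite{ACa75,Gus74}.
For more recent results on the integral monodromy of quasihomogeneous singularities and of curves, see \cite{HM20,PS25}.
For general $f$ one can resort to semialgebraic triangulations, at a cost doubly exponential in $n$.
After splitting off squares one has $n\le\log_2\mu$, and this bound is still exponential in a power of $\mu$.

A.~Gabrielov \cite{Gab79} showed how to obtain a diagram of $f$ from a diagram of a hyperplane section whose paths are adapted to the polar curve.
P.~Lairez, E.~Pichon-Pharabod, and P.~Vanhove \cite{LPV23} used an induction on hyperplane sections to compute the homology and periods of smooth projective hypersurfaces.
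We know of no earlier method for general singularities whose cost is polynomial in $\mu$.

In this article we show that the intersection matrix of a distinguished basis of any $f$ can be computed with an expected number of
\[
(L\mu)^{O(1)}
\]
arithmetic operations and comparisons, where $L$ is the length of the input (Theorem \ref{main}).
The exponent does not depend on $n$, and the output is always correct.
For integer input of corank $c\le\log_2\mu$, we obtain $(L\mu^c)^{O(1)}$ bit operations (Corollary \ref{bits}).
This is quasi-polynomial.
We do not prove a polynomial bound on the bit complexity for unbounded corank.

We proceed as follows.
As in Gabrielov's method, the variables are added one at a time.
Each section of $f$ then has two morsifications, one by a linear form and one by moving the section.
They lie in a family with two parameters, whose discriminant is a power series in three variables.
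A truncation of polynomial order determines all braids that we need, and these braids turn the Picard--Lefschetz operators of one section into those of the next.

A single braid move can square the entries of an intersection matrix.
So the construction alone only bounds the entries doubly exponentially, which is too weak even to write down the result.
We prove that, for every small morsification and for paths along parallel rays,
\[
|\langle\delta_i,\delta_j\rangle|\le2^{\mu^{O(1)}}
\]
(Theorem \ref{bound}).
Following P.~Deligne \cite{Del87}, we bound the monodromy of a variation of Hodge structure by hyperbolic length.
Two things are needed to make this estimate polynomial.
The Schwarz lemma must be independent of the rank, and the critical values must be moved apart without changing the diagram.
Given the bound, all braid moves can be performed modulo one prime.

The input $f$ is a division-free straight-line program of length $L\ge n$ with complex constants, for instance a list of terms.
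The cost of an algorithm is its number of arithmetic operations and comparisons of real numbers \cite{BSS89}.
Computations in finite fields are done bit by bit.
We call a cost polynomial if it is $(L\mu)^{O(1)}$.
All exponents $O(1)$ are absolute constants.
We write $\sO$ for a ring of convergent power series, $\mm$ for its maximal ideal, and $J(g)$ for the Jacobian ideal of $g$.

\section{Vanishing cycles}

We use only paths of the following kind.

\begin{defn}\label{paths}
Let $\Sigma\subset\C$ consist of at least two points with distinct imaginary parts, let $3\varrho$ be the least difference of these imaginary parts, and let $b>2\max_{p\in\Sigma}|p|$.
The \emph{standard path} of $p\in\Sigma$ runs horizontally from $p$ to $b+\ii\im p$ and then vertically to $b$.
The \emph{standard loop} follows it backwards to $p+\varrho$, circles $p$ once counterclockwise, and returns.
The points are numbered by increasing imaginary part.
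Standard paths and loops \emph{in direction} $\omega\in\C^*$ are those of $\Sigma/\omega$, multiplied by $\omega$.
\end{defn}

The standard loops have distance at least $\varrho$ from $\Sigma$.
If $\Sigma$ is a single point, any small $\varrho$ will do.

Let $\Sigma$ be the set of critical values of a morsification of $f$.
Let $\delta_1,\dots,\delta_\mu$ be the cycles vanishing along the standard paths and $T_1,\dots,T_\mu$ the monodromies along the standard loops.
The following facts are classical \cite{AGV,Ebe19}.

\begin{thm}\label{facts}\
\begin{enumerate}
\item The $\delta_i$ form a distinguished basis of the Milnor lattice.
\item $T_i\delta_j=\delta_j+c_{ij}\delta_i$ with $c_{ij}=-(-1)^{(n-1)(n-2)/2}\langle\delta_j,\delta_i\rangle$.
\item The graph with the edges $\{i,j\}$ for $c_{ij}\ne0$ is connected.
\item Adding squares of new variables multiplies the $c_{ij}$, $i\ne j$, by explicit signs.
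\item The matrix $C=(c_{ij})$ determines the matrices of the Seifert form and of the monodromy by linear algebra.
\end{enumerate}
\end{thm}

The matrix $C$ is defined up to the orientations of the $\delta_i$.
It can be recovered from the operators $T_i$ modulo a large prime.

\begin{alg}\label{lift}\
\begin{description}
\item[Input:] The operators $T_i$ over $\F=\Z/\ell$, in any basis, where $\ell>4$ is a prime with $\ell>2\max c_{ij}^2$.
\item[Output:] The matrix $C$.
\end{description}
\begin{enumerate}
\item Choose $d_i\ne0$ such that the image of $T_i-1$ lies in $\F d_i$. Define $b_{ij}$ by $T_id_j=d_j+b_{ij}d_i$.
\item Let $m_{ij}\ge0$ be the square root of the least nonnegative residue of $(-1)^{n-1}b_{ij}b_{ji}$.
\item Choose a spanning tree of the graph with the edges $m_{ij}\ne0$. Rescale the $d_i$ such that $b_{ij}=m_{ij}$ for its edges $i<j$.
\item Return the residues of the $b_{ij}$ of least absolute value.
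\end{enumerate}
\end{alg}

\begin{lem}\label{liftok}
Algorithm \ref{lift} is correct and needs $(\mu\log\ell)^{O(1)}$ bit operations.
\end{lem}
\begin{proof}
If $\mu\ge2$ then $T_i\ne1$ over $\F$ by Theorem \ref{facts}(3).
So for every $\mu$ we have $d_i=\lambda_i\delta_i$ with $\lambda_i\in\F^*$, and $b_{ij}=c_{ij}\lambda_j/\lambda_i$.
Since $c_{ji}=(-1)^{n-1}c_{ij}$, we get $m_{ij}=|c_{ij}|$.
After step (3), the $\lambda_i$ agree up to sign.
They are equal for suitable orientations, and then $b_{ij}\equiv c_{ij}$.
The bound on the cost is clear.
\end{proof}

\section{Hodge norm}

Hyperbolic metrics have curvature $-1$.
The next lemma applies Ahlfors' maximum principle to the curvature formula of P.~Griffiths \cite{Gri70}.
We use operator norms, so that the rank does not enter.

\begin{lem}\label{schwarz}
Consider a polarized variation of Hodge structure on a hyperbolic Riemann surface, with Hodge bundles $E^0,\dots,E^{n-1}$.
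Then parallel transport along a path of length $l$ has norm at most $e^{nl/2}$ for the Hodge metric.
\end{lem}
\begin{proof}
We may work on the unit disc with coordinate $t$.
The flat connection is $\nabla^h+\theta\,dt+\theta^*d\bar t$, where $\nabla^h$ is the Chern connection of $\bigoplus E^p$ and $\theta$ has holomorphic components $\theta_p:E^p\to E^{p-1}$.
By the curvature formula, a holomorphic section $e$ of $E^p$ without zeros satisfies
\begin{equation}\label{curv}
\partial_t\partial_{\bar t}\log|e|^2\ge\frac{|\theta_{p+1}^*e|^2-|\theta_pe|^2}{|e|^2},
\end{equation}
with equality where $\nabla^he=0$.

Fix $R<1$ and put
\[
u_p=\|\theta_p\|^2,\qquad w=\frac{R^2}{(R^2-|t|^2)^2},\qquad w_p=p(n-p)w.
\]
Then $u_0=u_n=0$ and
\[
\partial_t\partial_{\bar t}\log w_p=2w=2w_p-w_{p-1}-w_{p+1}
\]
for $0<p<n$.
If $\theta\ne0$, the quotients $u_p/w_p$ for $0<p<n$ and $|t|<R$ attain a positive maximum $\gamma$, say at $(p,t_0)$.
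Choose a local holomorphic section $e$ of $E^p$ such that $|e|=1$, $|\theta_pe|^2=u_p$, and $\nabla^he=0$ at $t_0$.
Let $\psi=\log|\theta_pe|^2-\log|e|^2$.
Then $\psi-\log w_p$ has a local maximum at $t_0$.
We apply (\ref{curv}) to $\theta_pe$ and, with equality, to $e$.
At $t_0$ this gives
\[
2w\ge\partial_t\partial_{\bar t}\psi\ge2u_p-u_{p-1}-u_{p+1}\ge2\gamma w.
\]
Hence $\gamma\le1$.
For $R\to1$ we obtain $2\|\theta\|\le n/(1-|t|^2)$.
A flat section $v\ne0$ therefore satisfies $|d\log|v||\le n|dt|/(1-|t|^2)$, which is $n/2$ times the hyperbolic line element.
\end{proof}

The length of a standard loop depends only weakly on the distances of the points.

\begin{lem}\label{length}
Let $t_1,\dots,t_\mu$, $\mu\ge2$, be points of the open unit disc whose imaginary parts differ by at least $1/\sigma$, where $\sigma\ge16$.
Then their standard loops with $b=2$ have length $O(\mu^2\log\log\sigma)$ in
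\[
Y=\{|t|<10\}\setminus\{t_1,\dots,t_\mu\}.
\]
\end{lem}
\begin{proof}
We estimate the hyperbolic density $\lambda$ as in \cite{BP78}.
Let $R_j$ consist of $8$ and the numbers $|t_i-t_j|$, $i\ne j$.
Let $t$ be a point of a loop and $t_j$ a nearest puncture.
Put $d=|t-t_j|\le4$ and $\beta=\min_{r\in R_j}|\log(d/r)|$.
Then $Y$ contains the disc of radius $d$ about $t$ and the annulus with radii $de^{\pm\beta}$ about $t_j$.
Hence $\lambda(t)\le\min(2/d,\pi/(2\beta d))$, and
\[
\lambda(t)\le O(1)\sum_j\sum_{r\in R_j}\frac1{|t-t_j|\bigl(1+\bigl|\log(|t-t_j|/r)\bigr|\bigr)}.
\]
The loop meets $O(\log\sigma)$ of the shells $2^m\le|t-t_j|\le2^{m+1}$, each in Euclidean length $O(2^m)$.
Such a shell contributes $O(1/(1+|m-\log_2r|))$ to the integral of the term $(j,r)$.
So each of the at most $\mu^2$ terms has integral $O(\log\log\sigma)$.
\end{proof}

\section{Intersection numbers}

In a given morsification the critical values can be arbitrarily close to each other.
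We shall separate them by means of the following bounds.

\begin{thm}[{\cite[Ch.~14]{BPR06}, \cite{BR10}}]\label{qe}
Let a semialgebraic set be defined by a formula with a bounded number of quantifier blocks, $v\ge2$ variables in all, and $s$ polynomials of degree at most $d\ge2$.
Put $D=(sd)^{v^{O(1)}}$.
\begin{enumerate}
\item The set is defined by sign conditions on at most $D$ polynomials of degree at most $D$.
\item If the given coefficients are integers of at most $\tau$ bits, then every connected component meets the ball of radius $2^{\tau D}$.
\end{enumerate}
\end{thm}

The space of all jets has too many variables for our purpose.
The next lemma replaces it by a small subspace.

\begin{lem}\label{slice}
Let $\mu\ge2$ and $n\le\mu$.
Then there are a set $\mathfrak M$ of $\mu+n$ monomials of degree at most $\mu+1$ and a polynomial $g_0\in\Z[\ii][x]$ of degree at most $\mu+1$, with coefficients of $2^{\mu^{O(1)}}$ bits, such that
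\[
\sE=\Bigl\{g_0+\sum_{x^\alpha\in\mathfrak M}u_\alpha x^\alpha+\sum_iv_ix_i^{\mu+2}+\sum_ix_i^{\mu+3}\ \Big|\ u_\alpha,v_i\in\C\Bigr\}
\]
contains a polynomial $f'$ with the following properties.
Its germ at $0$ is right equivalent to $f$, the family $\sE$ is a versal unfolding of this germ, and $\{f'=0\}$ is smooth outside $0$.
\end{lem}
\begin{proof}
Recall that $\mm^\mu\subset J(f)$ and that $f$ is $(\mu+1)$-determined \cite{AGV}.
The space of $(\mu+1)$-jets has dimension $M\le(\mu+2)^n$.
Let $\mathcal B$ be the orbit of the jet of $f$ under coordinate changes.
Its tangent space at $g$ is the image of $\mm J(g)$ and has codimension $\mu+n$.
Choose $\mathfrak M$ to span a complement at $f$, and let $\pi$ forget the coefficients of the monomials in $\mathfrak M$.

The values of $\pi|_{\mathcal B}$ at the points where it is \'etale form a dense constructible set.
This set is defined by an existential formula whose length, degrees, and number of variables are $M^{O(1)}$.
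Indeed, one quantifies over the jet of a coordinate change and over a matrix that certifies the rank condition.
By Theorem \ref{qe}(1), its complement lies in a real hypersurface of degree $2^{M^{O(1)}}$.
Hence the set contains a point $g_0$ with coordinates in $\Z[\ii]$ of $M^{O(1)}$ bits.

Choose the $u_\alpha$ such that $g_0+\sum u_\alpha x^\alpha$ is an \'etale point of $\pi|_{\mathcal B}$.
For any $v_i$, the resulting $f'\in\sE$ is right equivalent to $f$, and $\mathfrak M$ spans $\sO/J(f')$.
So $\sE$ is versal.
Since the $x_i^{\mu+2}$ have no common zero except $0$, the last property holds for generic $v_i$ by Sard's theorem.
\end{proof}

\begin{thm}\label{bound}
There is an absolute constant $\kappa$ with the following property.
Let $f_u$ be an unfolding of an isolated hypersurface singularity with Milnor number $\mu$.
If $u$ is sufficiently small and $f_u$ has $\mu$ critical values with distinct imaginary parts, then the cycles vanishing along the standard paths satisfy
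\[
|\langle\delta_i,\delta_j\rangle|\le B(\mu):=2^{(2\mu)^\kappa}.
\]
\end{thm}
\begin{proof}
By the splitting lemma with parameters and Theorem \ref{facts}(4), we may assume that $\mu\ge2$ and $n\le\mu$.
By versality, we may replace $f_u$ by a member of $\sE$ close to $f'$.

Let $\Omega$ be the set of $(g,r,\sigma)\in\sE\times\R^2$ with $r>0$ and $\sigma>16$ such that $g$ has nondegenerate critical points $y_1,\dots,y_\mu$ with
\[
|g(y_i)|<r,\qquad\sigma\im\bigl(g(y_{i+1})-g(y_i)\bigr)>r,
\]
and $|g(y)|>10r$ for all other critical points $y$.
All $g\in\sE$ have the same nonsingular leading form.
So their critical points vary continuously, and the projective closure $\overline X_t$ of $\{g=t\}$ is smooth at infinity.
Since $0$ is the only critical point of $f'$ with value $0$, our morsification defines a point of $\Omega$.

For each point of $\Omega$, the standard paths define cycles $\delta_i$ on $\overline X_{2r}$.
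The numbers $|\langle\delta_i,\delta_j\rangle|$ are locally constant on $\Omega$.
At the given point they are the numbers in the statement, because the cycles lie in the local Milnor fibre.
The formula for $\Omega$ has $O(\mu^2)$ variables, $\mu^{O(1)}$ polynomials of degree $\mu^{O(1)}$, and integer coefficients of $2^{\mu^{O(1)}}$ bits.
By Theorem \ref{qe}(2), we may pass to a point of the same component with
\[
\log\log\sigma\le\mu^{O(1)}.
\]

Rescale $t$ such that $r=1$.
The primitive middle cohomology of $\overline X_t$ is a polarized variation of Hodge structure on the surface $Y$ of Lemma \ref{length}.
It contains the classes dual to the $\delta_i$.
The polarization is the intersection form up to sign, so the linear form $\langle\cdot,\delta_i\rangle$ has Hodge norm $|\delta_i|$.
The Picard--Lefschetz formula and Lemmas \ref{schwarz} and \ref{length} give
\[
|\delta_i|^2=\|T_i-1\|\le1+\exp O(n\mu^2\log\log\sigma).
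\]
The claim follows from $|\langle\delta_i,\delta_j\rangle|\le|\delta_i|\,|\delta_j|$.
\end{proof}

Applied to $f_u/\omega$, the theorem gives the same bound in any direction $\omega$.

\section{Discriminants}

A jet of order $\mu$ can have more than polynomially many coefficients.
We avoid jets by computing in local algebras.
The following algorithm is a dual form of the integration method of B.~Mourrain \cite{Mou97}.

\begin{alg}\label{local}\
\begin{description}
\item[Input:] A straight-line program for generators $g_i$ of an ideal $I\subset\mm\subset\C\{x_1,\dots,x_m\}$, and a bound $M$.
\item[Output:] The matrices of $x_1,\dots,x_m$ on $\sO/I$, or the answer $\dim\sO/I>M$.
\end{description}
\begin{enumerate}
\item Set $A:=\C$.
\item\label{loop} Let $A^+$ be the quotient of the $A$-module $A^m$ by the relations $x_ie_j=x_je_i$. Extend the action of the $x_i$ to $A':=\C\oplus A^+$ by $x_i\cdot1=e_i$.
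\item Let $A''$ be the quotient of $A'$ by the span of the vectors $g_i(x)\cdot1$.
\item If $\dim A''>M$, report this. If $\dim A''=\dim A$, return $A$. Otherwise set $A:=A''$ and go to (\ref{loop}).
\end{enumerate}
\end{alg}

\begin{lem}\label{localok}
Algorithm \ref{local} is correct. Its cost is polynomial in $m$, $M$, and the length of the program.
\end{lem}
\begin{proof}
Suppose that $A=\sO/I_j$ with $I_j=I+\mm^j$.
The Koszul presentation of $\mm$ gives $A^+=\mm\otimes A=\mm/\mm I_j$, hence $A'=\sO/\mm I_j$.
The classes of the $g_i$ in $A'$ are killed by $\mm$, so $A''=\sO/I_{j+1}$.
If $I_{j+1}=I_j$ then $I_j=I$ by Nakayama's lemma.
There are at most $M$ rounds, and $\dim A'\le mM+1$.
\end{proof}

Let $f_k=f(x_1,\dots,x_k,0,\dots,0)$, with Milnor number $\mu_k$, and put $\mu_0=1$.
Let $f_{n+1}$ be $f$, regarded as a function of one more variable.
For $1\le k\le n$, consider the unfolding
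\[
F_k=f_{k+1}(x_1,\dots,x_k,z)-ax_k
\]
of $f_k$.
If $\mu_k<\infty$ then $\sO/(\partial_{x_1}F_k,\dots,\partial_{x_k}F_k)$ is a free $\C\{z,a\}$-module of rank $\mu_k$.

\begin{defn}
Let $P_k(t,z,a)$ be the characteristic polynomial of $F_k$ on this module, and let $P_0=t-f_1(z)$.
For an integer $K$, let $\wt P_k$ be the part of $P_k$ of degree less than $K$ in each of $z$ and $a$.
The coordinates are \emph{admissible} if, for $1\le k\le n$, we have $\mu_k\le\mu$ and the discriminant of $P_k(t,0,a)$ has order at most $2\mu^2$ in $a$.
\end{defn}

The roots of $P_k$ are the critical values of $F_k$.
In admissible coordinates, $f_k-ax_k$ is a morsification, and the differences of its critical values have order at most $\mu^2$ in $a$.

\begin{lem}\label{adm}
Admissible linear coordinates can be found at polynomial expected cost.
In such coordinates, the $\wt P_k$ can be computed at cost $(L\mu K)^{O(1)}$.
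\end{lem}
\begin{proof}
Algorithm \ref{local} tests whether $\mu_k\le\mu$.
If so, we apply it to the ideal $(\partial_xF_k,z^K,a^K)$ of colength $\mu_kK^2$.
The quotient is free over $\C[z,a]/(z^K,a^K)$, and linear algebra yields $\wt P_k$.
This proves the second claim.
It also shows that admissibility can be tested with a polynomial number $S$ of field operations and zero tests.

We show that admissible coordinates are dense, by choosing $x_n,x_{n-1},\dots$ in turn.
Let $h=f_k$ have Milnor number $\mu_k\le\mu$.
A generic hyperplane section of $h$ has Milnor number at most $\mu_k$ \cite[Ch.~II]{Tei73}.
It remains to bound the discriminant of the critical values of $h-a\lambda$ for a generic linear form $\lambda$.

Let $\lambda$ vary in a small ball whose closure avoids the tangent cone of the branch locus of the gradient map $dh$.
For some $\gamma>0$ and all small $a\ne0$, the inverse branches $y_i$ of $dh$ are defined on the ball of radius $\gamma|a|$ about $a\lambda$ and have disjoint images.
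Since $dh$ is Lipschitz, each image contains a ball of radius $\gamma'|a|$ about $y_i(a\lambda)$.
Hence $|y_i-y_j|\ge\gamma'|a|$ at $a\lambda$.
The critical values $s_i=h(y_i)-a\lambda(y_i)$ are Puiseux series in $a$ with coefficients holomorphic in $\lambda$, and $\partial s_i/\partial\lambda=-ay_i$.
So $s_i-s_j$ has order at most $2$ in $a$.
The discriminant is a holomorphic function of $a\lambda$, and thus has order at most $2\mu^2$ for generic $\lambda$.

Now run the test on a coordinate change with indeterminate entries.
All quantities that occur are rational functions of degree $2^{O(S)}$.
Outside a hypersurface of degree $2^{O(S)}$, a coordinate change is invertible and leads to the same run.
By density, this run accepts.
A random integer matrix with entries of $O(S)$ bits avoids the hypersurface with probability at least $1/2$.
\end{proof}

\section{Braids}

From now on, $\eta>0$ is a parameter, and all statements are meant for sufficiently small $\eta$.
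The algorithms treat $\eta$ as a variable and never assign a value to it.
All formulas below have a bounded number of real variables.
For such formulas, cylindrical decomposition decides sentences, eliminates quantifiers, and sorts finite sets.
Its cost is polynomial in the length and the degrees, and so is its bit complexity for rational coefficients \cite[Ch.~11]{BPR06}.

A \emph{motion} is a family of distinct points $p_j(\tau)\in\C$, continuous in $\tau\in[0,1]$.
We order points by imaginary part and break ties by real part.
To each point we attach its ray to the right, tilted slightly downwards in case of ties.
The next algorithm is the usual Hurwitz action. For a related action on parabolic cohomology, see \cite{DW06}.

\begin{alg}\label{move}\
\begin{description}
\item[Input:] A motion given by a formula, a vector space $H$ over $\F$, and for each point a label $(T_j,V_j)$. Here $T_j\in\mathrm{GL}(H)$, and $V_j$ is a vector or an endomorphism of $H$.
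\item[Output:] Labels for the points at $\tau=1$.
\end{description}
\begin{enumerate}
\item Decompose $[0,1]$ into points and open intervals on which the order of the $p_j(\tau)$ is constant.
\item Write each change of order as a shortest product of transpositions of neighbours.
\item Treat these transpositions in turn. Let $p_j$ be the left and $p_i$ the right one of the two points. Put $e=1$ if $p_j$ moves from above $p_i$ to below it, and $e=-1$ otherwise. Set
\[
(T_j,V_j):=(T_i^eT_jT_i^{-e},\,T_i^eV_j).
\]
\end{enumerate}
\end{alg}

To run the algorithm in direction $\omega$ means to divide all points by $\omega$ first.
Labels $V_j$ that are not needed are omitted.

\begin{lem}\label{moveok}
The cost of Algorithm \ref{move} is polynomial in the size of its input.
It preserves the following meanings of the labels.
\begin{enumerate}
\item Suppose that a local system is given on the complement of the moving points, with fibre $H$ far to the right.
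Then $T_j$ is the monodromy around $p_j$ along its ray.
If the local system extends across $p_j$, then $V_j$ is the transport along the ray of a frame that is flat along $p_j(\tau)$.
\item Suppose that the $p_j$ are the critical values of a family of Lefschetz fibrations $X_\tau$ of dimension $k$ over a disc.
Let $M_\tau$ be the fibre far to the right, and identify all $H_k(X_\tau,M_\tau;\F)$ with $H$ by parallel transport.
Assume that the vanishing cycles are nonzero over $\F$.
Then $V_j$ is a nonzero multiple of the thimble along the ray of $p_j$, and $T_j=1+V_j\varphi_j\partial$, where $1+(\partial V_j)\varphi_j$ is the monodromy on $\wt H_{k-1}(M_\tau;\F)$.
\end{enumerate}
\end{lem}
\begin{proof}
A cylindrical decomposition in the coordinates $\eta,\tau,\im p,\operatorname{Re}p$ gives step (1), and the limits at the ends of the intervals are definable.
This bounds the cost and the number of transpositions.

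Near a given $\tau_0$, only points with the same imaginary part at $\tau_0$ change their order.
They have distinct real parts and stay in small disjoint discs.
So the motion is homotopic to one that performs the chosen transpositions one by one.
In such a transposition, the ray of $p_j$ sweeps over $p_i$.
If $p_j$ moves downwards, the old path passes above $p_i$ and the new one below.
The new path is then the old one followed by the counterclockwise loop around $p_i$.
In the other case the loop is clockwise.
This proves (1).

In (2), the new thimble of $p_j$ is the old one plus the tube swept out by its boundary along this loop.
The tube is a multiple of the thimble of $p_i$ \cite[(6.7.1)]{Lam81}.
Since $\partial V_i\ne0$, the coefficient is determined by the boundary.
So the new label is $T_i^eV_j$.
The formula for $T_j$ follows because $\partial$ intertwines $T_i$ with the monodromy on $M_\tau$.
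\end{proof}

\section{Hyperplane sections}

Fix admissible coordinates and $0\le k<n$.
Write $x=(x_1,\dots,x_k)$ and $z=x_{k+1}$, and put
\[
N=\mu_k+\mu_{k+1}\le2\mu,\qquad\eps=\eta^{2\mu+2}.
\]
Constants in $O(\cdot)$ may now depend on everything except $\eta$.
We call a quantity \emph{moderate} if its absolute value is at least $\eta^{(2\mu)^{O(1)}}$, with an exponent independent of $K$.
A finite set is \emph{separated} if the distances of its points are moderate.

Let $\Sigma_{k+1}$ consist of $0$ and the roots of $P_{k+1}(s,0,\eps)$.
These roots are the critical values of $f_{k+1}-\eps z$.
Let $Z(s)$ be the set of zeros in $|z|<\eta$ of
\[
Q_s(z)=P_k(s+\eps z,z,0).
\]
Let $t_i(z)$ be the roots of $P_k(t,z,0)$.

\begin{lem}\label{sep}\
\begin{enumerate}
\item $\Sigma_{k+1}$ is a separated set of $\mu_{k+1}+1$ points of size $O(\eps)$.
\item If $z=O(\eta)$ is moderate, then the $\mu_k$ points $t_i(z)$ are separated.
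\item Let $s=O(\eta^{2\mu+1})$ have moderate distance from $\Sigma_{k+1}$.
Then $Q_s$ has exactly $N$ zeros near $0$. They are simple and of size $o(\eta)$, and together with $0$ they form a separated set of $N+1$ points.
\item If moreover $z=O(\eta)$ has moderate distance from $Z(s)$, then $s+\eps z$ has moderate distance from all $t_i(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
The polar curve $\Gamma=\{\partial_xf_{k+1}=0\}$ has degree $\mu_k$ over the $z$-axis.
For small $a\ne0$, its intersection with $\{\partial_zf_{k+1}=a\}$ meets every branch and is the critical scheme of the Morse function $f_{k+1}-az$.
So $\Gamma$ is reduced and has $\mu_k$ distinct Puiseux parametrizations $y_i(z)$.
We have
\[
t_i=f_{k+1}(y_i(z),z),\qquad t_i'=(\partial_zf_{k+1})(y_i(z),z).
\]
The orders $e_i$ of the $t_i'$ satisfy $e_i\ge1/\mu_k$ and $\sum e_i=\mu_{k+1}$.

(1) A critical value of $f_{k+1}-az$ has the form $t_i-zt_i'$ with $a=t_i'(z)$.
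Its order in $a$ is $1+1/e_i$, which lies between $1$ and $\mu+1$.
The differences have order at most $\mu^2$ by admissibility.

(2) Suppose that $t_i-t_j=O(|z|^\rho)$ for some $i\ne j$ and $\rho>e_i+1$.
Put $a=t_i'(z)$.
Then $t_j'(z)-a=O(|z|^{\rho-1})$, and $t_j''$ has order $e_i-1$.
By Rouch\'e's theorem, $t_j'(z')=a$ for some $z'=z+O(|z|^{\rho-e_i})$.
The points $(y_i(z),z)$ and $(y_j(z'),z')$ are distinct critical points of $f_{k+1}-az$.
Their values differ by
\[
t_j(z)-t_i(z)+\int_z^{z'}(t_j'-a)=O(|z|^\rho)=O(|a|^{\rho/e_i}).
\]
Hence $\rho\le\mu^2e_i$.
So $t_i-t_j$ has order at most $\mu^3+1$.

(3) The series $P_k(0,z,0)$ has order $\sum(e_i+1)=N$.
By the preparation theorem, $Q_s$ is a unit times a monic polynomial of degree $N$.
Its roots satisfy $z^N=O(|s|+\eps)$, so they are $o(\eta)$.
At a root, $t_i(z)=s+\eps z$ for some $i$.
Hence $s=O(|z|)$, and $z$ is moderate.
Furthermore,
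\[
Q_s'(z)=(\eps-t_i'(z))\prod_{j\ne i}(t_i(z)-t_j(z)).
\]
By the Cayley--Hamilton theorem, $P_{k+1}(f_{k+1}-az,0,a)$ lies in the ideal $(\partial_xf_{k+1},\partial_zf_{k+1}-a)$.
Evaluation at $(y_i(z),z,\eps)$ gives
\[
P_{k+1}(s,0,\eps)=O(|\eps-t_i'(z)|).
\]
The left side is moderate by assumption.
With (2), it follows that $Q_s'(z)$ is moderate.
Since $Q_s''$ is bounded, the other zeros have moderate distance from $z$.

(4) The product $Q_s(z)=\prod_i(s+\eps z-t_i(z))$ is moderate by the factorization in (3), and its factors are bounded.
\end{proof}

Let $\wt\Sigma_{k+1}$ and $\wt Z(s)$ be defined like $\Sigma_{k+1}$ and $Z(s)$, with $\wt P$ in place of $P$.
We call a direction $\omega$ \emph{good} for a finite set if $|\im((p-p')/\omega)|\ge\eta|p-p'|$ for any two of its points.
For points that are Puiseux series in $\eta$, each pair excludes at most one of the directions $1+\ii q$, $q=0,1,2,\dots$.
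So a good direction can be found at polynomial cost.

Given a good direction $\omega_k$ for $\wt\Sigma_k$, let $C_k$ be the matrix of Theorem \ref{facts} for $f_k-\eps x_k$ and the standard paths in direction $\omega_k$.
Let $\F=\Z/\ell$ for a prime $\ell>2B(\mu)^2$.
The next algorithm adds one variable.

\begin{alg}\label{step}\
\begin{description}
\item[Input:] $\wt P_k$, $\wt P_{k+1}$, and, if $k\ge1$, a pair $(\omega_k,C_k)$.
\item[Output:] A pair $(\omega_{k+1},C_{k+1})$.
\end{description}
\begin{enumerate}
\item Choose a good direction $\omega_{k+1}$ for $\wt\Sigma_{k+1}$, with base point $s_*=\omega_{k+1}\eta^{2\mu+1}$.
Choose a good direction $\omega$ for $\wt Z(s_*)\cup\{0\}$, with base point $z_*=\omega\eta$.
Let $z_1,\dots,z_N$ be the points of $\wt Z(s_*)$.
\item Set $H:=\F^{\mu_k}$. If $k=0$, set $U_1,\dots,U_N:=\id$ and go to (\ref{s5}).
\item\label{s3} Let $D(\tau)$ be the discriminant of $\wt P_k(t,\tau z_*,(1-\tau)\eta)$.
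Find an integer $0\le q\le\deg D$ such that $|D|\ge\eta|D(0)D(1)|$ on the polygonal path with vertices $0,\frac12+\ii q,1$.
Let $(z,a)$ move straight from $(0,\eps)$ to $(0,\eta)$, and then along this path to $(z_*,0)$.
Run Algorithm \ref{move} in direction $\omega_k$ on the roots of $\wt P_k(t,z,a)$, starting with the operators defined by $C_k$.
\item\label{s4} For each $j$, let $z$ run through the standard loop of $z_j$.
Run Algorithm \ref{move} in direction $\omega_k$ on the roots of $\wt P_k(t,z,0)$, labelled by the result of (\ref{s3}), and on the extra point $s_*+\eps z$, labelled by $(\id,\id)$.
Let $(\id,U_j)$ be the final label of the extra point.
\item\label{s5} Write $U_j=1+v_j\varphi_j$ with $0\ne v_j\in H$ and $\varphi_j\in H^*$.
Define $\partial:\F^N\to H$ by $\partial e_j=v_j$, and put $\wh U_j=1+e_j\varphi_j\partial$.
\item\label{s6} For each nonzero point $s_i$ of $\wt\Sigma_{k+1}$, let $s$ run through its standard loop.
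Run Algorithm \ref{move} in direction $\omega$ on $\wt Z(s)$, labelled by $(\wh U_j,e_j)$.
Let $V_j$ be the vector that ends at $z_j$, and write $\partial V_j=\sigma_jv_j$.
Define $T_i$ by $T_iV_j=\sigma_je_j$.
\item Apply Algorithm \ref{lift}, with $k+1$ in place of $n$, to the restrictions of the $T_i$ to $\ker\partial$. Return $\omega_{k+1}$ and the result.
\end{enumerate}
\end{alg}

\begin{lem}\label{stepok}
There is an absolute constant $\kappa'$ such that, for $K=(2\mu)^{\kappa'}$, Algorithm \ref{step} is correct and has polynomial cost.
\end{lem}
\begin{proof}
We first show that $q$ exists.
Two of the polygonal paths meet only at $0$ and $1$, at nonzero angles.
So there is a $\gamma>0$, independent of $\eta$, such that any $w\in\C$ has distance at least
\[
2\gamma\min(|w|,|1-w|)\ge\gamma\,\frac{|w|\,|1-w|}{\max(1,|w|)}
\]
from all paths but at most one.
Each root of $D$ thus excludes at most one $q$.
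On a remaining path, $|D|\ge\gamma^{\deg D}|D(0)D(1)|/m(D)$, where $m(D)$ is the Mahler measure.
We have $m(D)\le\max_{|\tau|=1}|D(\tau)|\le1$, because all roots of $\wt P_k$ tend to $0$ with $\eta$.

Next we compare the truncated motions with the true ones.
On all paths, $z$ and $a$ are $O(\eta)$, so the truncation errors are $O(\eta^K)$.
By Rouch\'e's theorem, the true and the truncated roots correspond up to $O(\eta^{K/2\mu})$.
By Lemma \ref{sep}(1) and (3), the sets $\wt\Sigma_{k+1}$ and $\wt Z(s_*)\cup\{0\}$ are separated for large $\kappa'$.
As the directions are good, their standard loops keep a moderate distance from these sets and from the true ones.
Hence the motions in (\ref{s4}) and (\ref{s6}) are separated, by Lemma \ref{sep}(2)--(4).
The motion in (\ref{s3}) is separated on its first part by admissibility.
It is separated on its second part because $D(0)$ and $D(1)$ are moderate.

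None of these exponents depends on $K$.
So we can fix $\kappa'$ such that all errors are negligible against the distances.
Straight segments then give an isotopy between each truncated motion and the true one.
For $\wt\Sigma_k$, $\wt\Sigma_{k+1}$, and $\wt Z(s_*)$, this isotopy preserves the order in the good direction, and hence the standard paths.
We may therefore argue with the true motions.

Let $\mathbb B\subset\C^k$ be a Milnor ball of $f_k$.
The groups
\[
\wt H_{k-1}(\{x\in\mathbb B\mid F_k=t\};\F)
\]
form a local system on the complement of $\{P_k=0\}$ in a small polydisc.
Far from the critical values in direction $\omega_k$, it is constant in $(z,a)$, and we identify it there with $H$.
By Lemma \ref{moveok}(1), step (\ref{s3}) computes its Picard--Lefschetz operators over $(z_*,0)$.
By the same lemma, $U_j$ is its monodromy along the loop of $z_j$ in the line $t=s_*+\eps z$, $a=0$.

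For a small fixed $r>0$, the manifolds
\[
X_s=\{(x,z)\in\mathbb B\times\C\mid|z|\le r,\ f_{k+1}(x,z)-\eps z=s\}
\]
are the Milnor fibres of the morsification $f_{k+1}-\eps z$; see \cite{Le73,Gab79}.
The critical values of $z$ on $X_s$ are the points of $Z(s)$.
Near a critical point, the Morse lemma with parameter $z$ gives an equation
\[
\xi_1^2+\dots+\xi_k^2=s+\eps z-t_i(z)
\]
for $X_s$, whose right side has a simple zero by Lemma \ref{sep}(3).
So $z$ is a Lefschetz fibration on $X_s$ for all $s$ on our loops.
Let $M_s$ be its fibre over $z_*$.
Then $H_k(X_s,M_s;\F)$ has the $N$ thimbles as a basis \cite[\S5]{Lam81}.
Since $\wt H_k(M_s;\F)=0$,
\[
\wt H_k(X_s;\F)=\ker\bigl(\partial:H_k(X_s,M_s;\F)\to\wt H_{k-1}(M_s;\F)\bigr).
\]
For $k=0$, the thimbles are the points of $X_s$ and $\partial$ is the augmentation.

Let $k\ge1$.
The boundaries of the thimbles are vanishing cycles of $f_k$.
They belong to bases of the Milnor lattice, so they are nonzero over $\F$.
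Each $U_j$ is conjugate to one of the operators defined by $C_k$, by Lemma \ref{moveok}(1).
If $\mu_k\ge2$ then $U_j\ne1$ by Theorems \ref{facts}(3) and \ref{bound}.
Hence $v_j$ is a nonzero multiple of the $j$-th vanishing cycle.
This is trivially so if $\mu_k=1$, and in particular for $k=0$.
We identify $e_j$ with the corresponding multiple of the thimble.

By Lemma \ref{moveok}(2), transport along the loop of $s_i$ maps $V_j$ to a multiple of $e_j$.
The fibres $M_s$ are smooth for all $s=O(\eta^{2\mu+1})$, because the zeros of $Q_s$ are $o(\eta)$.
So this transport acts trivially on their homology, and the multiple is $\sigma_j$.
Hence the restrictions of the $T_i$ to $\ker\partial$ are the Picard--Lefschetz operators of $f_{k+1}-\eps z$ over $\F$.
By Theorem \ref{bound} and Lemma \ref{liftok}, the last step returns $C_{k+1}$.

There are $O(\mu)$ motions.
Each is given by a formula in a bounded number of variables, of length and degree $(\mu K)^{O(1)}$.
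So the cost is polynomial by Lemma \ref{moveok}, provided that $\ell$ has $(2\mu)^{O(1)}$ bits, as it will.
\end{proof}

\section{Distinguished bases}

We now put the steps together.

\begin{alg}\label{all}\
\begin{description}
\item[Input:] A polynomial $f$ with $f(0)=0$ and an isolated critical point at $0$.
\item[Output:] The intersection matrix, the Seifert matrix, and the monodromy matrix of a distinguished basis of $f$.
\end{description}
\begin{enumerate}
\item Compute $\mu$ by Algorithm \ref{local} with $M=1,2,4,\dots$.
\item Draw linear coordinates at random until they are admissible.
\item Compute $\wt P_0,\dots,\wt P_n$ for $K=(2\mu)^{\kappa'}$.
\item Draw integers $\ell$ with $2B(\mu)^2<\ell<4B(\mu)^2$ until one is prime.
\item Apply Algorithm \ref{step} for $k=0,\dots,n-1$.
\item Return the matrices determined by $C_n$.
\end{enumerate}
\end{alg}

\begin{thm}\label{main}
The output of Algorithm \ref{all} is always correct, and its entries have $(2\mu)^{O(1)}$ bits.
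The expected cost is $(L\mu)^{O(1)}$.
\end{thm}
\begin{proof}
The partial derivatives of $f$ have straight-line programs of polynomial length.
So the first three steps have polynomial expected cost by Lemmas \ref{localok} and \ref{adm}.
The integers in step (4) have $(2\mu)^{O(1)}$ bits.
By Chebyshev's bound, polynomially many trials are expected, and primality can be decided in deterministic polynomial time \cite{AKS04}.
Both random choices are verified.
Step (5) is covered by Lemma \ref{stepok} and $n\le L$.
The remaining claims follow from Theorems \ref{facts} and \ref{bound}.
\end{proof}

\begin{cor}\label{bits}
Let $f\in\Z[x]$ be given by a list of terms with $L\ge n$ bits in all, and let $c$ be the corank of its Hessian at $0$.
Then $c\le\log_2\mu$, and the output of Algorithm \ref{all} can be computed with an expected number of $(L\mu^c)^{O(1)}$ bit operations.
\end{cor}
\begin{proof}
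We may assume that $c\ge1$.
Choose rational coordinates $(y,w)$ such that $\{w=0\}$ is the kernel of the Hessian.
Let $w(y)$ solve $\partial_wf=0$.
Then $f$ is right equivalent to $h(y)=f(y,w(y))$ plus a sum of squares.
Since $h\in\mm^3$, we have $\mu\ge2^c$.

The $j$-jet of $h$ is found from the terms of $f$ of degree at most $j$ by solving for $w(y)$ degree by degree.
It has at most $(j+1)^c$ coefficients.
Their denominators divide a power, with exponent $O(j)$, of one integer of $L^{O(1)}$ bits.
Together with Cauchy's estimates, this shows that they have $(jL)^{O(1)}$ bits.
We increase $j$ until the jet has Milnor number less than $j$.
By determinacy, this happens for $j=\mu+1$, and the jet is then equivalent to $h$.
We apply Algorithm \ref{all} to this jet and use Theorem \ref{facts}(4).

All calls of Algorithm \ref{local} now have at most $c+2$ variables and $\mu^{O(1)}$ rounds.
After each round we pass to a basis of monomials.
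The multiplication matrices of $\sO/(I+\mm^j)$ then consist of quotients of minors of the matrix of the truncated products $x^\alpha g_i$, which has size $\mu^{O(c)}$.
So they have $(L\mu^c)^{O(1)}$ bits, and so do the coefficients of the $\wt P_k$.
All later steps have polynomial bit complexity in these data.
\end{proof}

\section{Example}

We have not implemented the algorithm.
The following computation by hand shows its last step for the cusp.

\begin{exmp}
Let $f=x^2+z^3$.
The coordinates are admissible, with $\mu_1=1$, $\mu_2=2$, and $C_1=(-2)$.
For $k=1$ we have $Q_s=s+\eps z-z^3$, and the critical values are $\pm2(\eps/3)^{3/2}$.
The direction $\omega_2=1+\ii$ is good, and the positive value comes first.
The points $z_1,z_2,z_3$ have arguments close to $255^\circ$, $15^\circ$, and $135^\circ$, so $\omega=1$ is good.
All $U_j$ equal $-1$.
With $v_j=1$, we get $\wh U_ie_j=e_j-2e_i$.

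The first loop exchanges $z_1$ and $z_3$ by a half twist to the left of $z_2$.
The second one exchanges $z_1$ and $z_2$.
Step (\ref{s6}) gives
\begin{align*}
T_1(e_1,e_2,e_3)&=(2e_2-e_3,\ e_2,\ e_1-2e_2+2e_3),\\
T_2(e_1,e_2,e_3)&=(e_2,\ 2e_2-e_1,\ e_3).
\end{align*}
The vectors $d_1=e_1-2e_2+e_3$ and $d_2=e_2-e_1$ form a basis of $\ker\partial$, with $T_id_i=d_i$, $T_1d_2=d_2+d_1$, and $T_2d_1=d_1-d_2$.
Hence
\[
C_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
which is the diagram $A_2$. The monodromy $T_1T_2$ has order $6$.
\end{exmp}

\end{document}
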